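\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\down}{{\downarrow}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sgn}{sgn}

\title[Conley indices for steep nonlinearities]{Conley Indices and Connection Matrices for Steep Sigmoidal Nonlinearities in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

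\begin{document}
\maketitle

\section{Introduction}

This paper shows that the Conley theory of a regulatory network with steep nonlinearities can be read off from a finite poset and a directed graph, for any number of variables. By Conley theory we mean a Morse decomposition together with the homotopy types of the basins of its attractors, the Conley indices of its Morse sets, and a connection matrix.

A network with $N$ nodes is commonly modeled by
\begin{equation}\label{eq:ode}
\dot x=-\Gamma x+f(x),\qquad \Gamma=\operatorname{diag}(\gamma_1,\dots,\gamma_N),\quad \gamma_i>0,
\end{equation}
where $f$ is assembled from sigmoids, for example the Hill functions $x^h/(\theta^h+x^h)$. Their precise form is seldom known. Replacing each sigmoid by a step at its threshold $\theta$ gives a \emph{switching system}
\begin{equation}\label{eq:switch}
\dot x=-\Gamma x+\Lambda(x)
\end{equation}
with $\Lambda$ piecewise constant. As in \cite{CGHMM,GHKMO}, we assume that each threshold acts on one equation. The state transition diagram of \eqref{eq:switch} can be computed over all of parameter space \cite{CGHMM}. The problem is to decide what such finite data say about \eqref{eq:ode}.

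Gedeon, Harker, Kokubu, Mischaikow and Oka \cite{GHKMO} proved that for $N=2$, in the absence of attracting walls, the diagram determines a Morse decomposition for steep $f$. A Morse decomposition only restricts the dynamics, since its Morse sets may be empty. To prove that unstable invariant sets, periodic orbits and connecting orbits exist, one needs Conley indices and connection matrices. These are the subject of the monograph of Gameiro, Gedeon, Kokubu, Mischaikow, Oka, Rivas and Vieira \cite{ramp}, which is the closest earlier work. It introduces increasingly fine diagrams $\cF_0,\dots,\cF_3$ and validates their homological output for ramp nonlinearities. Much of it holds in any dimension. However, $\cF_3$, which resolves the dynamics near equilibria, is developed only for $N=2,3$. Unresolved two-way edges remain even for $N=3$, and Hill functions are left as a future direction \cite[Chapter 17]{ramp}. Equilibria and their stability are treated for all $N$ in \cite{DGKMO}. For general flows, Thorpe and Wanner \cite{TW} compute indices from a cell decomposition in any dimension by merging cells wherever transversality fails.

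The main result of this paper is Theorem~\ref{thm:main}. The thresholds cut phase space into cells of all dimensions, and these form a poset $\cX$. We define a directed graph $\cF$ on $\cX$ by two local rules. Write $\Delta(\cA)$ for the order complex of $\cA\subset\cX$. Roughly, the theorem says that for every $N$ and every sufficiently steep $f$:
\begin{itemize}
\item each forward invariant set $\cA$ of $\cF$ gives an attractor of \eqref{eq:ode} whose basin is homotopy equivalent to $\Delta(\cA)$;
\item for forward invariant $\cA'\subset\cA$, the invariant set between the two attractors has homotopy Conley index $\Delta(\cA)/\Delta(\cA')$;
\item a connection matrix is obtained from these complexes by linear algebra.
\end{itemize}
Self-activation, self-repression and non-monotone nonlinearities are allowed, and Hill functions are covered. The required steepness is explicit, and for fixed $N$ it is polynomial in the margins of \eqref{eq:switch}. As an application we obtain a finite criterion for periodic orbits, which addresses a question raised at the end of \cite{DGKMO}. We also show that from $N=4$ on, the index of the Morse set at an intersection of thresholds is not determined by the signs of the vector field. Accordingly, $\cF$ uses one further number for each feedback loop.

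The proofs in \cite{GHKMO,ramp} construct hypersurfaces transverse to the flow. We construct none. We round a point to a cell by moving each coordinate that is within $w$ of a threshold onto that threshold. As $w$ varies, the roundings form a chain in $\cX$, so their average over $\log w$ is a point of $\Delta(\cX)$. Along an orbit, the rounding follows $\cF$ at all scales outside a set of small logarithmic measure. Hence $\Delta(\cA)$ is nearly forward invariant, and this is enough to determine homotopy types.

Section~\ref{sec:conley} recalls Conley theory and proves Theorem~\ref{thm:translate}, which contains the topological part of the argument. Sections~\ref{sec:switch} and~\ref{sec:steep} define switching systems and their steep perturbations. The diagram is defined in Section~\ref{sec:diagram}. The analytic work is done in Section~\ref{sec:round}. Theorem~\ref{thm:main} is stated and proved in Section~\ref{sec:theorem}, and Section~\ref{sec:appl} gives the applications.

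\section{Conley Theory}\label{sec:conley}

\subsection{Posets and Order Complexes}
Let $(\cX,\preceq)$ be a finite poset. For $\cI\subset\cX$, the \emph{order complex} $\Delta(\cI)$ is the geometric simplicial complex whose simplices are the chains in $\cI$. For $x\in\Delta(\cX)$, let $\ell_\cI(x)$ be the sum of the barycentric coordinates of $x$ at the vertices in $\cI$. Then $\Delta(\cI)=\{\ell_\cI=1\}$. The open set $\{\ell_\cI>1/2\}$ deformation retracts onto $\Delta(\cI)$, by shrinking the other coordinates to zero.

\subsection{Combinatorial Dynamics}
Let $\cG$ be a directed graph with vertex set $\cX$. We write $\xi\leadsto\eta$ if there is a path, possibly of length zero, from $\xi$ to $\eta$. A \emph{component} is a class of mutually reachable vertices. For components, $p'\le p$ means that $p'$ is reachable from $p$. The set of all vertices reachable from $p$ is $\down p$. A set is \emph{forward invariant} if no edge leaves it. If $\cA'\subset\cA$ are forward invariant, then a path with both ends in $\cA\setminus\cA'$ stays in $\cA\setminus\cA'$.

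\subsection{Continuous Dynamics}\label{sec:cont}
We use the following standard facts \cite{Conley,Salamon,Franzosa}. Let $\varphi$ be a flow on $\R^N$. An \emph{attracting block} is a compact set $K$ with $\varphi_t(K)\subset\Int K$ for $t>0$. Fix a box $X$ that is an attracting block. A \emph{Morse decomposition} of $\Inv X$ is a finite family of disjoint, possibly empty, compact invariant sets $M(p)$ indexed by a poset, such that every other orbit in $\Inv X$ runs from some $M(p)$ to some $M(p')$ with $p'<p$.

The \emph{basin} of an attractor $A\subset X$ is the relatively open set $B=\{x\in X\mid\omega(x)\subset A\}$. Let $A'\subset A$ be attractors with basins $B'\subset B$. They have attracting blocks $K'\subset\Int K$, and $(K,K')$ is an index pair for $A\setminus B'$. The \emph{Conley index} of $A\setminus B'$ is the pointed homotopy type of $K/K'$, where $K/\emptyset$ is $K$ with a disjoint base point. The entrance time into a block is continuous on its basin. Hence $K$ and $K'$ are deformation retracts of $B$ and $B'$, and $K'\subset K$ is a cofibration. Therefore
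\begin{equation}\label{eq:cone}
\text{the Conley index of $A\setminus B'$ is the mapping cone of $B'\hookrightarrow B$.}
\end{equation}
In the same way, the exact homology sequence of an attractor-repeller pair is the sequence of a triple of basins.

Fix a field of coefficients, and let $CH_*(p)$ be the reduced homology of the index of $M(p)$. A \emph{connection matrix} is a boundary operator on $\bigoplus_pCH_*(p)$ with two properties. It maps $CH_*(p)$ into $\bigoplus_{p'<p}CH_*(p')$. Its subquotients compute the homology indices of all intervals of the poset, compatibly with the attractor-repeller sequences.

\subsection{A Translation Theorem}
Suppose that $X$ is identified with $\Delta(\cX)$ by a homeomorphism. For $\cI\subset\cX$ put
\begin{equation}\label{eq:M}
M(\cI):=\Inv\{x\in X\mid \ell_\cI(x)\ge 1/2\}.
\end{equation}

\begin{thm}\label{thm:translate}
Suppose that each $x\in X$ has a set of \emph{labels} $L(x)\subset\cX$, and that for some $T>0$:
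\begin{enumerate}
\item[(T1)] $\ell_{L(x)}(x)\ge 9/10$;
\item[(T2)] if $t\ge T$, $\xi\in L(x)$ and $\eta\in L(\varphi_tx)$, then $\xi\leadsto\eta$;
\item[(T3)] if $\cA$ is forward invariant, $x\in\Delta(\cA)$ and $0\le t\le T$, then $\ell_\cA(\varphi_tx)>1/2$.
\end{enumerate}
Then the following hold for all forward invariant sets $\cA'\subset\cA$.
\begin{enumerate}
\item[(i)] The sets $M(p)$, indexed by the components of $\cG$, form a Morse decomposition of $\Inv X$.
\item[(ii)] $M(\cA)$ is an attractor. Its basin $B(\cA)$ contains $\Delta(\cA)$, and the inclusion is a homotopy equivalence. The map $\cA\mapsto B(\cA)$ preserves unions and intersections.
\item[(iii)] $M(\cA\setminus\cA')=M(\cA)\setminus B(\cA')$. All labels of its points lie in $\cA\setminus\cA'$, and its Conley index is $\Delta(\cA)/\Delta(\cA')$.
\item[(iv)] A connection matrix can be computed from $\cX$ and $\cG$ alone.
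\end{enumerate}
\end{thm}

\begin{proof}
By (T1), a point with $\ell_\cI\ge1/2$ has a label in $\cI$, and a point all of whose labels are in $\cI$ has $\ell_\cI\ge9/10$.

(i) By (T2), any two vertices that are labels of $\varphi_tx$ at arbitrarily large times are mutually reachable. So one component $p^+(x)$ contains all labels for large $t$. Then $\ell_{p^+(x)}\ge9/10$ on $\omega(x)$, and $\omega(x)\subset M(p^+(x))$. For $x\in\Inv X$ we obtain $p^-(x)$ in the same way, with $\alpha(x)\subset M(p^-(x))$. Every label along the orbit lies on a path from $p^-(x)$ to $p^+(x)$. Hence, for $\cI=\cA\setminus\cA'$ and $x\in\Inv X$,
\begin{equation}\label{eq:char}
x\in M(\cI)\iff p^-(x)\cup p^+(x)\subset\cI\iff\text{all labels along the orbit of $x$ lie in $\cI$.}
\end{equation}
This applies to each component $p=\down p\setminus(\down p\setminus p)$, and (i) follows.

(ii) By (T2), $\varphi_t$ maps $\{\ell_\cA\ge1/2\}$ into $\{\ell_\cA\ge9/10\}$ for $t\ge T$. So $M(\cA)$ is an attractor. Its basin is $B(\cA)=\{x\mid p^+(x)\subset\cA\}$, which gives the assertion about unions and intersections.

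Let $O=\{\ell_\cA>1/2\}\subset B(\cA)$, and consider a map $u\colon(D^n,\partial D^n)\to(B(\cA),\Delta(\cA))$, $n\ge0$. By compactness, $\varphi_tu(D^n)\subset O$ for large $t$. By (T2) and (T3), $\varphi_tu(\partial D^n)\subset O$ for all $t\ge0$. Thus $u$ can be deformed into $O$ as a map to the pair $(B(\cA),O)$. Since $O$ deformation retracts onto $\Delta(\cA)$, the pair $(B(\cA),\Delta(\cA))$ is $n$-connected for every $n$. Both spaces have the homotopy type of CW complexes, so Whitehead's theorem applies.

(iii) The first two assertions follow from \eqref{eq:char}. By \eqref{eq:cone} and (ii), the index is the mapping cone of $\Delta(\cA')\hookrightarrow\Delta(\cA)$, which is equivalent to $\Delta(\cA)/\Delta(\cA')$.

(iv) We use the usual inductive construction (compare \cite{Franzosa,RS}). Let $C(p)=H_*(\Delta(\down p),\Delta(\down p\setminus p))$, which is $CH_*(p)$ by (iii), and let $C(\cA)=\bigoplus_{p\subset\cA}C(p)$. If $p$ is maximal in $\cA$, then (ii) and excision for open sets show that inclusion induces an isomorphism
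\begin{equation}\label{eq:exc}
C(p)\to H_*(\Delta(\cA),\Delta(\cA\setminus p)).
\end{equation}
Treat the components in increasing order along a linear extension of $\le$. We define a boundary operator $\partial$ and a chain map $\phi$ into simplicial chains, such that $\phi\colon C(\cA)\to C_*(\Delta(\cA))$ is a quasi-isomorphism for each forward invariant union $\cA$ of components already treated.

Represent a basis element $e$ of $C(p)$ by a relative cycle $c$ in $\Delta(\down p)$. By induction its boundary is $dc=\phi(z)+dc'$, where $z$ is a cycle of $C(\down p\setminus p)$ and $c'$ is a chain in $\Delta(\down p\setminus p)$. Put $\partial e=z$ and $\phi(e)=c-c'$. The five lemma and \eqref{eq:exc} complete the inductive step. We obtain isomorphisms
\[
H_*(C(\cA)/C(\cA'))\cong H_*(\Delta(\cA),\Delta(\cA'))\cong H_*(B(\cA),B(\cA')),
\]
which commute with inclusions of pairs and with the sequences of triples. By Section~\ref{sec:cont}, $\partial$ is a connection matrix.
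\end{proof}

\section{$N$-dimensional Switching Systems}\label{sec:switch}

Let $X=\prod_{i=1}^N[0,b_i]$, with the maximum norm. For each $i$ let $\Theta_i\subset(0,b_i)$ be a finite nonempty set of \emph{thresholds}. It divides $[0,b_i]$ into pieces that are alternately relatively open intervals and points. Number them $0,\dots,2|\Theta_i|$ from left to right.

A \emph{cell} is a product of pieces. We identify it with its vector $\xi\in\Z^N$ of numbers. Its set $S(\xi)$ of \emph{singular directions} consists of the $i$ with $\xi_i$ odd. A \emph{domain} has no singular direction, and a \emph{wall} has one. The cells form a poset $\cX$, in which $\xi\preceq\eta$ means $\xi\subset\cl\eta$. Equivalently, $\eta=\xi+\zeta$ with $\zeta\in\{-1,0,1\}^{S(\xi)}$. The domains $\kappa\succeq\xi$ are \emph{adjacent} to $\xi$.

The integer point $\xi$ is the center of the cube spanned by its adjacent domains. These cubes subdivide the box $Y=\prod_i[0,2|\Theta_i|]$, and $\Delta(\cX)$ is their barycentric subdivision. We identify $\Delta(\cX)$ with $Y$.

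\begin{defn}
A \emph{switching system} $\Sigma$ consists of decay rates $\gamma_i>0$, a vector $\Lambda(\kappa)$ for each domain $\kappa$, and a \emph{target} in $\{1,\dots,N\}$ for each pair $(j,\theta)$ with $\theta\in\Theta_j$, such that:
\begin{enumerate}
\item if two domains share a wall in $\{x_j=\theta\}$, then their vectors $\Lambda$ differ at most in the target coordinate of $(j,\theta)$;
\item $\Lambda_i(\kappa)/\gamma_i\in(0,b_i)\setminus\Theta_i$ for all $i$ and $\kappa$.
\end{enumerate}
\end{defn}

The target of $(j,\theta)$ may be $j$ itself. Let $\lambda$ be half the minimal length of the interval pieces, and put
\[
\mu:=\min\{|\Lambda_i(\kappa)-\gamma_i\theta|\},\qquad V:=2\max_i\gamma_ib_i,
\]
where the minimum is over all $i$, all domains $\kappa$ and all $\theta\in\Theta_i\cup\{0,b_i\}$. Then $0<\mu\le V/4$.

Fix a cell $\xi$. For $i\in S(\xi)$ let $\theta_i$ be its threshold in direction $i$, let $\rho_\xi(i)$ be the target of $(i,\theta_i)$, and define
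\begin{equation}\label{eq:v}
v^\xi_i(\sigma):=\Lambda_i(\xi+\sigma)-\gamma_i\theta_i,\qquad\sigma\in\{\pm1\}^{S(\xi)}.
\end{equation}
This velocity depends only on the $\sigma_j$ with $\rho_\xi(j)=i$.

Suppose that each $v_i^\xi$ takes both signs. Then each singular direction is the target of a singular direction, so $\rho_\xi$ permutes $S(\xi)$. It follows that for $i\notin S(\xi)$ the value $\Lambda_i/\gamma_i$ is the same on all adjacent domains. If, for each such $i$, this value lies in the $i$th factor of $\xi$, then $\xi$ is an \emph{equilibrium cell}. This notion, and the role of the cycles of $\rho_\xi$, are due to \cite{ST}; see also \cite{IPPS,DGKMO}.

\section{Steep Continuous Systems}\label{sec:steep}

Let $x\in X$ and $0<w<\lambda$. Move every coordinate $x_i$ with $\operatorname{dist}(x_i,\Theta_i)\le w$ onto its nearest threshold. The cell that contains the resulting point is the \emph{rounding} $[x]_w$. If $w\le w'$, then $[x]_{w'}\preceq[x]_w$.

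\begin{defn}
Let $0<\delta<\lambda$ and $0\le\epsilon<\mu$. A Lipschitz map $f\colon X\to\R^N$ is \emph{$(\delta,\epsilon)$-steep} for $\Sigma$ if, for all $x$ and $i$, the number $f_i(x)$ is within $\epsilon$ of the convex hull of the values of $\Lambda_i$ on the domains adjacent to $[x]_\delta$.
\end{defn}

For $N=2$ and $\epsilon=0$ this is the $\delta$-constraint of \cite{GHKMO}, except that we impose it also near the intersections of thresholds. The vector field \eqref{eq:ode} points strictly into $X$. We extend $f$ to a Lipschitz map on $\R^N$ and obtain a flow $\varphi$ for which $X$ is an attracting block.

\begin{prop}\label{prop:hill}
Let $f_i$ be a polynomial $P_i$, affine in each argument, in the Hill functions $x_j^h/(\theta^h+x_j^h)$ of the thresholds $(j,\theta)$ with target $i$. Let $\Lambda$ be obtained by substituting steps for the Hill functions. Let $c>0$ be a Lipschitz constant for the $P_i$ on the unit cube, and let $b=\max b_i$. If each exponent satisfies $h\ge\max\{1,(b/\delta)\log(c/\epsilon)\}$, then $f$ is $(\delta,\epsilon)$-steep.
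\end{prop}

\begin{proof}
If $|x_j-\theta|>\delta$, the Hill function differs from the step by at most $(1-\delta/b)^h\le\epsilon/c$. Replacing all these Hill functions by steps changes $f_i(x)$ by at most $\epsilon$. The result is affine in each remaining argument, and these arguments lie in $[0,1]$. So it is a convex combination of the values of $\Lambda_i$ on the domains adjacent to $[x]_\delta$.
\end{proof}

\section{State Transition Diagram}\label{sec:diagram}

A \emph{loop} at a cell $\xi$ is a set $C\subset S(\xi)$ such that $\rho_\xi$ permutes $C$ cyclically, no other singular direction has its target in $C$, and each $v_i^\xi$ with $i\in C$ takes both signs. Index $C$ by $\Z/k$, where $k\ge1$, so that $\rho_\xi(i-1)=i$. There are unique $s_i=\pm1$, $a_i>0$ and $m_i\in(-1,1)$ with
\begin{equation}\label{eq:loop}
v_i^\xi(\sigma)=s_ia_i(\sigma_{i-1}-m_{i-1}).
\end{equation}
For $\sigma\in\{\pm1\}^C$ define the \emph{expansion rate}
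\begin{equation}\label{eq:D}
D(\sigma):=E(\sigma)-E(m),\qquad\text{where}\quad E(z):=\sum_{i\in\Z/k}s_iz_{i-1}z_i.
\end{equation}
We have $E(\sigma)=k-2n(\sigma)$, where $n(\sigma)$ counts the $i$ with $s_i\sigma_{i-1}\sigma_i=-1$. This count is the discrete Lyapunov function of Mallet-Paret and Smith \cite{MPS}. Its parity does not depend on $\sigma$. The following identity explains the term $E(m)$.

\begin{lem}\label{lem:W}
The function
\[
W(y):=\sum_{i\in\Z/k}\frac{|y_i|+s_is_{i-1}m_{i-2}\,y_i}{a_i}
\]
is positive for $y\ne0$. In the orthant with signs $\sigma$, its derivative along $(v_i^\xi(\sigma))_{i\in C}$ equals $D(\sigma)$.
\end{lem}

\begin{proof}
Positivity follows from $|m_i|<1$. The derivative is
\[
\sum_is_i\sigma_i(\sigma_{i-1}-m_{i-1})+\sum_is_{i-1}m_{i-2}(\sigma_{i-1}-m_{i-1}).
\]
The second sum equals $\sum_is_im_{i-1}(\sigma_i-m_i)$, so the mixed terms cancel.
\end{proof}

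\begin{defn}\label{defn:F}
The \emph{state transition diagram} $\cF$ has vertex set $\cX$ and the following edges.
\begin{description}
\item[Crossing edges] If $i\in S(\xi)$ and $v_i^\xi$ has constant sign $s$, then $\xi-se_i\to\xi\to\xi+se_i$.
\item[Loop edges] If $C$ is a loop at $\xi$ and $\sigma\in\{\pm1\}^C$, then $\xi+\sigma\to\xi$ when $D(\sigma)\le0$, and $\xi\to\xi+\sigma$ when $D(\sigma)\ge0$.
\end{description}
\end{defn}

Diagrams on cells of all dimensions appear in \cite{dJ,ramp}. The crossing edges correspond to the one-way edges of the map $\cF_1$ of \cite{ramp}, and the loop edges extend the idea behind the diagonal edges of $\cF_3$. A face on which the direction of the flow is ambiguous produces no crossing edge at all. Two cells are joined in both directions only if $D(\sigma)=0$. This holds identically when $k=2$ and $s_1s_2=-1$, and otherwise only for $m$ in a proper algebraic subset.

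Our results hold for every directed graph $\cG\supset\cF$ on $\cX$. A \emph{Morse node} of $\cG$ is a component that has more than one cell or consists of an equilibrium cell. Let $g>0$ be the minimum of $1$ and of the numbers $|D(\sigma)|$ for which $\cG$ lacks one of the two edges between $\xi$ and $\xi+\sigma$. Then $\cG$ contains the edges
\begin{equation}\label{eq:g}
\xi+\sigma\to\xi\quad\text{if }D(\sigma)<g,\qquad\qquad\xi\to\xi+\sigma\quad\text{if }D(\sigma)>-g.
\end{equation}

One choice of $\cG$ uses only the signs of the numbers $\Lambda_i(\kappa)-\gamma_i\theta$. If $k=1$, then $D$ has the sign of $s_1$. If $k\ge2$, then $E$ is affine in each variable, so $E(m)$ is an average of the values $E(\sigma)$ with positive weights. Hence the sign of $D(\sigma)$ does not depend on $m$ when $E(\sigma)$ is maximal or minimal. Let $\overline\cF$ be obtained from $\cF$ by including both loop edges for all other $\sigma$. Then $\overline\cF$ is constant on each parameter region of \cite{CGHMM}. For $N\le3$ we have $\overline\cF=\cF$, because $E(\sigma)$ takes at most two values.

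The classical \emph{domain graph} has an edge $\kappa\to\kappa'$ whenever there are crossing edges $\kappa\to\xi\to\kappa'$ through a wall. For a set $\cD$ of domains, let $\widehat\cD$ be the set of cells all of whose adjacent domains lie in $\cD$. Then $\Delta(\widehat\cD)$ is the union of the cubes of $Y$ with all vertices in $\cD$. The next lemma shows that crossing edges create no new paths between domains.

\begin{lem}\label{lem:hat}
If $\cD$ is forward invariant in the domain graph, then the only edges of $\cF$ that can leave $\widehat\cD$ are loop edges $\xi+\sigma\to\xi$.
\end{lem}

\begin{proof}
An edge $\xi\to\eta$ with $\xi\preceq\eta$ cannot leave $\widehat\cD$. Consider a crossing edge $\xi-se_i\to\xi$. Each domain adjacent to $\xi$ is $\kappa$ or $\kappa+2se_i$, with $\kappa$ adjacent to $\xi-se_i$. Since $v_i^\xi$ has constant sign $s$, the domain graph contains $\kappa\to\kappa+2se_i$.
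\end{proof}

Finally, we fix the steepness. Put
\begin{equation}\label{eq:bounds}
q:=\frac{8NV}{\mu g},\qquad\epsilon_*:=\frac{\mu g}{8N},\qquad\delta_*:=q^{-e(N)}\min\Big\{\lambda,\frac{\epsilon_*}{\max_i\gamma_i}\Big\},
\end{equation}
where $e(N):=588N^6(N+1)(2N+1)(40N+5)$.

\section{Rounding Trajectories}\label{sec:round}

From now on we rescale time so that $V=1$. This does not change $\cF$, $g$, $q$ or $\delta_*$. Now $\epsilon_*=1/q$, $\mu\le1/4$ and $\mu g=8N/q$, so
\begin{equation}\label{eq:sizes}
q\ge32N,\qquad g\ge32/q,\qquad\mu-2/q\ge6N/q.
\end{equation}
We use the constants
\[
Q=q^{N+1},\quad R_1=Q^{14N^3},\quad R_2=R_1^3,\quad R_3=R_2^{14N^3},\quad R_4=R_3^{2N+1}.
\]
They satisfy $R_4^{40N+5}=q^{e(N)}$.

\subsection{Local Systems}
The next definition describes \eqref{eq:ode} near one cell.

\begin{defn}
A \emph{local system} consists of a set $S$ of at most $N$ variables, a partially defined map $\rho\colon S\to S$, and functions $v_i\colon\{\pm1\}^S\to\R$ for $i\in S$. We require that $\mu\le|v_i|\le1/2$, and that $v_i$ depend only on the $\sigma_j$ with $\rho(j)=i$.

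Its graph has vertex set $\{-1,0,1\}^S$. At each vertex we fix the nonzero coordinates, regard the others as singular directions, and draw the crossing edges and the loop edges \eqref{eq:g}.

For $y\in\R^S$, the vertex $[y]_w$ has $i$th coordinate $\sgn y_i$ if $|y_i|>w$, and $0$ otherwise. A \emph{trajectory} is a $C^1$ curve $y\colon[t_0,t_1]\to\R^S$ such that each $\dot y_i$ is within $2/q$ of the convex hull of the values $v_i(\sigma)$, where $\sigma$ agrees with the nonzero coordinates of $[y]_\delta$.
\end{defn}

Trajectories satisfy $\|\dot y\|\le1$. We use three operations.
\begin{itemize}
\item \emph{Reversal.} The curve $y(-t)$ is a trajectory of $-v$. Since $D$ changes sign, the graph of $-v$ is the reversed graph.
\item \emph{Freezing.} If $|y_j|>\delta$ throughout, we may fix $\sigma_j=\sgn y_j$ and delete $j$. A path of the smaller system is a path of the original one with this value of the $j$th coordinate.
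\item \emph{Restriction.} If $\rho^{-1}(U)\subset U$, then the variables in $U$ form a local system, and $y$ restricts to a trajectory of it. Its paths are paths of the original system for any fixed values of the other coordinates.
\end{itemize}

We say that $j$ \emph{controls} $i$ if the sign of $v_i$ depends on $\sigma_j$. Each variable controls at most one variable. A local system is \emph{acyclic} if the control relation has no cycle, including cycles of length one. On a time interval on which all controllers of $i$ exceed $\delta$ in modulus, $y_i$ is monotone with speed at least $6N/q$, by \eqref{eq:sizes}.

A point $y$ is \emph{$(w,R)$-clear} if no $|y_i|$ lies in $(w/R,Rw)$.

\begin{lem}\label{lem:gap}
Given $n$ real numbers, $w>0$ and $R>1$, there is $\tilde w\in[w,R^{2n}w]$ such that none of the numbers lies in $(\tilde w/R,R\tilde w)$. Every $(w,R^{2n+1})$-clear point is $(\tilde w,R)$-clear, and has the same rounding at $w$ and $\tilde w$.
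\end{lem}

\begin{proof}
The choices $\tilde w=R^{2j}w$, $0\le j\le n$, give $n+1$ disjoint subintervals of $(w/R^{2n+1},R^{2n+1}w)$.
\end{proof}

\begin{defn}
A local system has the \emph{rounding property with ratio $R$} if $[y(t_0)]_w\leadsto[y(t_1)]_w$ whenever $w\ge R\delta$ and $y$ is a trajectory whose endpoints are $(w,R)$-clear.
\end{defn}

The property persists when $R$ is increased.

\subsection{Acyclic Systems}

\begin{lem}\label{lem:cover}
Let $y$ be a trajectory of an acyclic system, and let $w\ge\delta$. The times at which some $|y_i|\le w$ are covered by at most $N^2$ closed intervals of total length at most $Qw$.
\end{lem}

\begin{proof}
Let $N_i$ count $i$ and the variables that control it directly or indirectly. We show by induction that $\{t\mid|y_i(t)|\le w\}$ is covered by at most $N_i$ closed intervals of total length at most $q^{N_i}w$. Summing over $i$ then proves the lemma.

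The numbers $N_j$ of the controllers of $i$ add up to $N_i-1$. So the union $Z$ of their intervals has at most $N_i-1$ connected components, and its length is $|Z|\le q^{N_i-1}w$. Cut $[t_0,t_1]$ at one point of each connected component. This gives at most $N_i$ pieces. In each piece the complement of $Z$ is an interval, on which $y_i$ is monotone with speed at least $6N/q$. If $t<t'$ lie in one piece and $|y_i|\le w$ at both times, then
\[
2w\ge\frac{6N}{q}(t'-t-|Z|)-|Z|.
\]
Hence $t'-t\le q(2w+2|Z|)/(6N)\le q^{N_i}w/N$, as required.
\end{proof}

\begin{lem}\label{lem:reduce}
Let $\rho^{-1}(U)\subset U$, and suppose that the restriction to $U$ is acyclic. Suppose that every system obtained by freezing all of $U$ has the rounding property with ratio $R\ge Q$. Then the full system has it with ratio $R^{14N^3}$. In particular, acyclic systems have it with ratio $R_1$.
\end{lem}

\begin{proof}
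Let $w\ge R^{14N^3}\delta$, and let $y$ have $(w,R^{14N^3})$-clear endpoints. By Lemma~\ref{lem:cover} we can mark at most $N^2$ times so that every time with $\min_{i\in U}|y_i|\le\delta$ is within $Q\delta$ of a marked time. Mark $t_0$ and $t_1$ as well.

Consider the differences of consecutive marked times, and the numbers $|y_i|$ at the interior marked times. There are at most $3N^3$ of these numbers. Apply Lemma~\ref{lem:gap} to them with ratio $R^2$, and call the new scale $w$ again. The roundings of the endpoints are unchanged. Now $y$ is $(w,R^2)$-clear at every marked time, and consecutive marked times $\tau<\tau'$ satisfy $\tau'-\tau\le w/R^2$ or $\tau'-\tau\ge R^2w$. It suffices to join $\zeta=[y(\tau)]_w$ to $\zeta'=[y(\tau')]_w$.

In the first case $\zeta=\zeta'$, because $\|\dot y\|\le1$. In the second case let $J=[\tau+w/R^2,\tau'-w/R^2]$. At the ends of $J$ the trajectory is $(w,R)$-clear, with roundings $\zeta$ and $\zeta'$. Since $w/R^2>Q\delta$, the variables in $U$ exceed $\delta$ in modulus on $J$. They therefore have constant signs $\sigma\in\{\pm1\}^U$, and they are monotone with speed at least $6N/q$.

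Let $i\in U$. If $\zeta_i\ne0$, then $\zeta_i=\sigma_i$. If $\zeta_i=0$, then $y_i$ starts within $w$ of zero and travels at least $6N|J|/q>w$ without changing sign. So it moves away from zero, and $\sgn v_i(\sigma)=\sigma_i$. Change these zero coordinates to $\sigma_i$ one at a time, treating each variable after its controllers. Each change is a crossing edge. Thus $\zeta\leadsto(\sigma,\zeta|_{S\setminus U})$. By reversal, $(\sigma,\zeta'|_{S\setminus U})\leadsto\zeta'$. The hypothesis, applied on $J$ with $U$ frozen, joins these two paths.

For the last assertion take $U=S$ and $R=Q$.
\end{proof}

\subsection{Loops}
In this subsection the whole set $S$ is a loop at the vertex $0$. By \eqref{eq:loop}, $\mu\le a_i\le1/2$ and $1-|m_i|\ge2\mu$. So the function of Lemma~\ref{lem:W} satisfies
\begin{equation}\label{eq:Wbounds}
\|y\|/q\le W(y)\le q\|y\|,\qquad\operatorname{Lip}W\le2N/\mu=qg/4.
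\end{equation}

Away from the origin a loop behaves like an acyclic system. Let $\delta\le d<u/2$. Let $J$ be a time interval of length at most $u/2$ that contains a time with $\|y\|\ge u$. Then one variable has modulus at least $u/2$ throughout $J$, and freezing it leaves an acyclic system. By Lemma~\ref{lem:cover},
\begin{equation}\label{eq:bad}
\big|\{t\in J\mid\min_i|y_i(t)|\le d\}\big|\le Qd.
\end{equation}

\begin{lem}\label{lem:loop}
Let $w\ge R_2\delta$, and let $y$ be a trajectory of a loop such that $y(t_0)$ is $(w,R_2)$-clear. Put $\zeta=[y(t_0)]_w$.
\begin{enumerate}
\item[(i)] If there is no path from $\zeta$ to $0$, then $\|y(t)\|\ge2w+(t-t_0)/q^2$ for all $t\in[t_0,t_1]$.
\item[(ii)] If $y(t_1)$ is also $(w,R_2)$-clear, then $\zeta\leadsto[y(t_1)]_w$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $w^-=w/R_1^2\ge R_1\delta$. A $(w,R_2)$-clear point is $(w^-,R_1)$-clear with the same rounding. Call a time \emph{good} if $\min_i|y_i|>w/R_1$. At a good time $y$ is $(w^-,R_1)$-clear, with rounding $\sgn y$.

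Suppose that $\|y\|\ge w$ on $[t_0,t]$. By \eqref{eq:bad}, in each subinterval of length at most $w/2$ the times that are not good have measure at most $Qw/R_1\le w/q^3$. So any interval $[t_0,\tau]\subset[t_0,t]$ can be cut at good times into pieces of length at most $w/2$. On each piece freeze a variable of modulus at least $w/2$, and apply the last assertion of Lemma~\ref{lem:reduce}. This gives
\begin{equation}\label{eq:far}
\zeta\leadsto[y(\tau)]_{w^-}\quad\text{whenever $\tau\le t$ and $y(\tau)$ is $(w^-,R_1)$-clear.}
\end{equation}

(i) Here $\zeta\ne0$, so $\|y(t_0)\|\ge R_2w$. Let $t$ be as above. At a good time $\tau\le t$, \eqref{eq:far} shows that there is no edge from $\sgn y(\tau)$ to $0$. Hence $D(\sgn y(\tau))\ge g$. By Lemma~\ref{lem:W} and \eqref{eq:Wbounds},
\[
\frac{d}{d\tau}W(y(\tau))\ge g-\frac{qg}4\cdot\frac2q=\frac g2\ge\frac{16}q.
\]
The other times in $[t_0,t]$ have measure at most $(2(t-t_0)+w)/q^3$, and at almost all of them the derivative is at least $-q/4$. Therefore
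\[
W(y(t))-W(y(t_0))\ge\frac{16(t-t_0)}q-\frac{2(t-t_0)+w}{q^2}\ge\frac{t-t_0}q-w.
\]
Since $W(y(t_0))\ge R_2w/q$, we obtain $\|y(t)\|\ge2w+(t-t_0)/q^2$. By continuity $\|y\|$ never falls to $w$, so the estimate holds for all $t$.

(ii) If $\zeta\leadsto0\leadsto[y(t_1)]_w$, we are done. Otherwise (i) or its reversal gives $\|y\|\ge w$ throughout, and \eqref{eq:far} applies with $\tau=t_1$.
\end{proof}

\subsection{The General Case}
In an arbitrary local system, let $U$ be the set of variables that do not lie on a cycle of $\rho$. Then $\rho^{-1}(U)\subset U$, and the restriction to $U$ is acyclic. Freezing $U$ leaves cycles that do not interact, so paths for the separate cycles can be followed one after another. Each cycle is either a loop or, if one of its velocities has constant sign, acyclic.

\begin{prop}\label{prop:same}
Every local system has the rounding property with ratio $R_3$.
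\end{prop}

\begin{proof}
After $U$ is frozen, each cycle has the property with ratio $R_2$, by Lemma~\ref{lem:reduce} or Lemma~\ref{lem:loop}(ii). Hence so does their union. Now apply Lemma~\ref{lem:reduce}.
\end{proof}

Over a long enough time, the scales at the two ends may be chosen independently.

\begin{prop}\label{prop:change}
Let $w,w'\ge R_4\delta$, and let $y$ be a trajectory with $t_1-t_0\ge R_4^3\max\{w,w'\}$. If $y(t_0)$ is $(w,R_4)$-clear and $y(t_1)$ is $(w',R_4)$-clear, then $[y(t_0)]_w\leadsto[y(t_1)]_{w'}$.
\end{prop}

\begin{proof}
Put $u=R_4\max\{w,w'\}$. Since $(R_4^2-Q)/(N^2+1)>R_4$, Lemma~\ref{lem:cover} gives an interval $[\tau,\tau']$ of length $R_4u$ on which $|y_i|>u$ for all $i\in U$.

By Lemma~\ref{lem:gap} we may increase $w$ and $w'$, without changing the two given roundings, so that $y(t_0)$ and $y(\tau)$ are $(w,R_3)$-clear, $y(\tau')$ and $y(t_1)$ are $(w',R_3)$-clear, and $R_3\max\{w,w'\}\le u$. By Proposition~\ref{prop:same} it remains to join $[y(\tau)]_w$ to $[y(\tau')]_{w'}$. These vertices have the same nonzero coordinates on $U$. We freeze $U$ and treat one cycle at a time.

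Suppose that at some time in $[\tau,\tau']$ all variables of the cycle exceed $u$ in modulus. That point is clear with ratio $R_3$ at both scales, and its two roundings agree. Two applications of Proposition~\ref{prop:same} then give the path.

If the cycle is acyclic, such a time exists by Lemma~\ref{lem:cover}. If it is a loop and $[y(\tau)]_w\leadsto0\leadsto[y(\tau')]_{w'}$, there is nothing to prove. Otherwise Lemma~\ref{lem:loop}(i) or its reversal gives $\|y\|\ge R_4u/q^2$ at one end of $[\tau,\tau']$. Apply \eqref{eq:bad}, with $d=u$, to the subinterval of length $R_4u/(2q^2)$ at that end. This length exceeds $Qu$, so such a time exists again.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:theorem}

\begin{thm}\label{thm:main}
Let $\Sigma$ be a switching system of any dimension $N$. Let $\cG$ be its state transition diagram $\cF$, or any directed graph on $\cX$ that contains $\cF$. Let $0<\delta\le\delta_*$, with $\delta_*$ and $\epsilon_*$ given by \eqref{eq:bounds}. Then $X$ can be identified with $\Delta(\cX)$ by a homeomorphism such that the following hold for every $(\delta,\epsilon_*)$-steep $f$. Here the sets $M(\cdot)$ are defined by \eqref{eq:M} for the flow of \eqref{eq:ode}, and $\cA'\subset\cA$ are arbitrary forward invariant sets of $\cG$.
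\begin{enumerate}
\item[(i)] The sets $M(p)$, indexed by the Morse nodes of $\cG$, form a Morse decomposition of $\Inv X$. Each $M(p)$ lies within $q^{e(N)}\delta$ of the union of the cells of $p$.
\item[(ii)] $M(\cA)$ is an attractor, and the inclusion of $\Delta(\cA)$ into its basin $B(\cA)$ is a homotopy equivalence. The map $\cA\mapsto B(\cA)$ preserves unions and intersections.
\item[(iii)] The Conley index of $M(\cA\setminus\cA')=M(\cA)\setminus B(\cA')$ is $\Delta(\cA)/\Delta(\cA')$. In particular, the index of $M(p)$ is $\Delta(\down p)/\Delta(\down p\setminus p)$.
\item[(iv)] Over any field, the operator constructed from $\cX$ and $\cG$ in the proof of Theorem~\ref{thm:translate} is a connection matrix for this Morse decomposition.
\end{enumerate}
\end{thm}

We shall verify the hypotheses of Theorem~\ref{thm:translate}. Put
\[
R=R_4,\qquad r=q^{e(N)}\delta,\qquad w_0=R\delta,\qquad w_1=R^{40N}w_0=r/R^4,\qquad T=r/8.
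\]
Then $r\le\lambda$ and $\gamma_ir\le1/q$. A scale $w\in[w_0,w_1]$ is \emph{clear} for $x\in X$ if no distance $\operatorname{dist}(x_i,\Theta_i)$ lies in $(w/R,Rw)$. Define
\[
L(x):=\{[x]_w\mid w\text{ is clear for }x\}.
\]
Let $\nu$ be the probability measure on $[w_0,w_1]$ proportional to $dw/w$. Each coordinate of $x$ excludes an interval of scales of logarithmic length at most $2\log R$. Hence
\begin{equation}\label{eq:most}
\nu\{w\mid w\text{ is not clear for }x\}\le1/20.
\end{equation}

\begin{lem}\label{lem:global}
Let $w$ be clear for $x$, and let $w'$ be clear for $\varphi_tx$. If $t\ge T$, or if $0\le t\le T$ and $w=w'$, then $[x]_w\leadsto[\varphi_tx]_{w'}$ in $\cG$.
\end{lem}

\begin{proof}
Assume first that $t\le2T$, and let $\xi=[x]_{r/2}$. The speed of the flow in $X$ is at most $1$. So during $[0,t]$ the coordinates outside $S(\xi)$ stay farther than $r/4\ge Rw_1$ from all thresholds. For $i\in S(\xi)$, the function $y_i=x_i-\theta_i$ satisfies $|y_i|\le3r/4<\lambda$ and
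\[
\dot y_i=f_i-\gamma_i\theta_i-\gamma_iy_i.
\]
At scales up to $w_1$, the roundings of the orbit are $\xi$ plus the roundings of $y$. Since $\epsilon_*+\gamma_ir\le2/q$, the curve $y$ is a trajectory of the local system \eqref{eq:v}. By \eqref{eq:g}, the map $\zeta\mapsto\xi+\zeta$ takes the graph of this system into $\cG$. Apply Proposition~\ref{prop:same} if $w=w'$. If $t\ge T$, apply Proposition~\ref{prop:change}, noting that $T\ge R^3w_1$.

If $t>2T$, cut $[0,t]$ into pieces with lengths in $[T,2T]$. By \eqref{eq:most} there is a clear scale at each cut.
\end{proof}

\begin{lem}\label{lem:rest}
If $\xi\in L(\varphi_tx)$ for all large $t$, then $\xi$ is an equilibrium cell.
\end{lem}

\begin{proof}
For large $t$ we have $[\varphi_tx]_\delta\succeq\xi$, and the coordinates in $S(\xi)$ stay within $w_1$ of their thresholds. If some $v_i^\xi$ had constant sign, then $x_i$ would be monotone with speed at least $6N/q$ forever, which is impossible. So every $v_i^\xi$ takes both signs.

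For $i\notin S(\xi)$, the value $\Lambda_i$ is therefore the same on all adjacent domains, and the limit points of $x_i(t)$ are within $\epsilon_*/\gamma_i<\mu/\gamma_i$ of $\Lambda_i/\gamma_i$. They also lie in the closure of the $i$th factor of $\xi$. By the definition of $\mu$, that factor contains $\Lambda_i/\gamma_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Regard cells as integer points of $Y=\Delta(\cX)$, and define $\beta\colon X\to Y$ by
\[
\beta(x):=\int[x]_w\,d\nu(w).
\]
The roundings of $x$ form a chain. Hence $\ell_\cI(\beta(x))=\nu\{w\mid[x]_w\in\cI\}$ for all $\cI\subset\cX$.

The coordinate $\beta_i$ is a continuous nondecreasing function of $x_i$ alone, and it maps $[0,b_i]$ onto $[0,2|\Theta_i|]$. So a convex combination of $\beta$ with the linear rescaling $X\to Y$ is a homeomorphism whenever the rescaling has positive weight. Identify $X$ with $Y$ by such a homeomorphism, with the weight so small that
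\begin{equation}\label{eq:approx}
\big|\ell_\cI(x)-\nu\{w\mid[x]_w\in\cI\}\big|\le1/20\qquad\text{for all $x$ and $\cI$.}
\end{equation}
This choice does not involve $f$.

Property (T1) follows from \eqref{eq:most} and \eqref{eq:approx}. Property (T2) is part of Lemma~\ref{lem:global}. For (T3), let $x\in\Delta(\cA)$ and $0\le t\le T$. The scales $w$ that satisfy $[x]_w\in\cA$ and are clear for both $x$ and $\varphi_tx$ have measure at least $17/20$. For these scales Lemma~\ref{lem:global} gives $[\varphi_tx]_w\in\cA$. So $\ell_\cA(\varphi_tx)\ge16/20$.

Thus Theorem~\ref{thm:translate} applies. By Lemma~\ref{lem:rest}, $M(p)$ is empty if the component $p$ is not a Morse node. Finally, each point of $M(p)$ has a label in $p$, and so lies within $w_1<r$ of a cell of $p$.
\end{proof}

We record two immediate consequences. The first concerns Hill models over a whole parameter region.

\begin{cor}
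Consider a compact family of parameters for the models of Proposition~\ref{prop:hill}, on which the strict order of the thresholds of each variable, their targets, and the signs of all $\Lambda_i(\kappa)-\gamma_i\theta$ are constant. There is an explicit $h_0$ such that, when all Hill exponents are at least $h_0$, the single graph $\overline\cF$ gives a Morse decomposition, its Conley indices and a connection matrix for every member of the family.
\end{cor}

\begin{proof}
For $\cG=\overline\cF$, the numbers $\delta_*$ and $\epsilon_*$ are positive and continuous on the family. Apply Proposition~\ref{prop:hill} and Theorem~\ref{thm:main}.
\end{proof}

The second follows from Lemma~\ref{lem:hat}.

\begin{cor}
Let $\cD$ be forward invariant in the domain graph, and suppose that no loop edge leaves $\widehat\cD$. Then $\cD$ determines an attractor of every sufficiently steep system \eqref{eq:ode}. Its basin has the homotopy type of the cubical complex spanned by $\cD$.
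\end{cor}

\section{Periodic Orbits and Cyclic Feedback}\label{sec:appl}

In this section $\cG=\cF$, and $f$ is as in Theorem~\ref{thm:main}. We use the following case of a theorem of McCord, Mischaikow and Mrozek \cite{MMM}. Let $M\subset X$ be an isolated invariant set whose rational homology index is one-dimensional in two consecutive degrees and zero in all others. Suppose that $M$ has a \emph{Poincar\'e section}. This is a local section $\Xi$ such that, for some isolating neighborhood $K$ of $M$, the set $\Xi\cap K$ is closed and every point of $K$ reaches $\Xi$ in positive time. Then $M$ contains a periodic orbit.

\begin{thm}\label{thm:periodic}
Let $\cA'\subset\cA$ be forward invariant, and suppose that $\cI=\cA\setminus\cA'$ contains no equilibrium cell. Let $H=\{x_i=\theta\}$ with $\theta\in\Theta_i$. Assume that:
\begin{enumerate}
\item[(a)] $v_i^\xi$ has constant sign for each $\xi\in\cI$ contained in $H$;
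\item[(b)] every cycle of $\cF$ in $\cI$ has a cell contained in $H$;
\item[(c)] $H_*(\Delta(\cA),\Delta(\cA');\Q)$ is one-dimensional in two consecutive degrees and zero in all others.
\end{enumerate}
Then $M(\cI)$ contains a periodic orbit of \eqref{eq:ode}.
\end{thm}

\begin{proof}
Suppose that $x\in M(\cI)$ has a label $\xi=[x]_w$ contained in $H$, with $w$ clear. Then $|x_i-\theta|\le w/R$, and $[\varphi_tx]_\delta\succeq\xi$ for $|t|\le w$. By (a), $x_i$ is monotone during this time, with speed at least $6N/q>1/R$. So the orbit crosses $H$. In particular, the flow is transverse to $H$ on $M(\cI)\cap H$.

Suppose that an orbit in $M(\cI)$ has no label in $H$ after some time. From then on $|x_i-\theta|>\delta$, so we may freeze $x_i$ in the proof of Lemma~\ref{lem:global} whenever this threshold occurs. Thus (T2) holds along the orbit with paths that avoid $H$. These paths lie in $\cI$. By (b), the orbit eventually has a single constant label, which contradicts Lemma~\ref{lem:rest}.

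So every orbit in $M(\cI)$ crosses $H$ transversally at arbitrarily large times. A small neighborhood of $M(\cI)\cap H$ in $H$ is therefore a Poincar\'e section. The index condition follows from (c) and Theorem~\ref{thm:main}(iii).
\end{proof}

A \emph{cyclic attractor} is a cycle of distinct domains in the domain graph such that, for each of its domains $\kappa$, exactly one coordinate of $\Gamma^{-1}\Lambda(\kappa)$ lies outside the corresponding factor of $\kappa$. Glass and Pasternack \cite{GP} studied these for piecewise linear equations with equal decay rates.

\begin{cor}
For arbitrary decay rates, a cyclic attractor with more than four domains carries a periodic orbit of \eqref{eq:ode}.
\end{cor}

\begin{proof}
Let $\cA$ consist of the domains of the cycle and the walls that it crosses. We check that $\cA$ is forward invariant. The only crossing edge from a domain $\kappa\in\cA$ leads to its exit wall. Suppose that there is a loop edge $\kappa=\xi+\sigma\to\xi$. Each index counted by $n(\sigma)$ is a coordinate in which $\Gamma^{-1}\Lambda(\kappa)$ lies outside $\kappa$, so $n(\sigma)\le1$.

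If $k=1$, then $D(\sigma)\le0$ makes $\xi$ the exit wall. This is impossible, since the velocity on that wall has constant sign. If $k\ge2$, then $\sigma$ maximizes $E$, so $D(\sigma)\le0$ forces $E$ to be constant. Then $k=2$ and $s_1s_2=-1$, and the four domains around $\xi$ form the whole cycle, contrary to assumption.

An edge from the exit wall of $\kappa$ to one of its faces would give a parallel edge from $\kappa$, and we have excluded these. So $\cA$ is forward invariant. Since $\Delta(\cA)$ is a circle, Theorem~\ref{thm:periodic} applies with $\cA'=\emptyset$ and $H$ the hyperplane of any wall in $\cA$.
\end{proof}

Finally, consider a ring of $N\ge3$ variables with one threshold each, such that all variables form a loop at the central cell. Write cells as elements of $\{-1,0,1\}^N$, so that the central cell is $0$. Put $\bar n=(N-E(m))/2$, so that $D(\sigma)=2(\bar n-n(\sigma))$. Morse decompositions of cyclic feedback systems by the value of $n$ are studied in \cite{GM}.

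\begin{prop}
Suppose that $\bar n$ is not a value of $n$, and let $j$ be the largest value of $n$ below $\bar n$. Then $\{0\}$ is a Morse node, and $M(\{0\})$ has Conley index $S^{j+1}$.
\end{prop}

\begin{proof}
The count $n$ does not increase along edges of the domain graph. Let $\cD=\{n\le j\}$ and $\cA=\widehat\cD$. Note that $j\le N-2$ and $0\notin\cA$. By Lemma~\ref{lem:hat} and Definition~\ref{defn:F}, both $\cA$ and $\cA\cup\{0\}$ are forward invariant. The complex $\Delta(\cA\cup\{0\})$ is the cone on $\Delta(\cA)$. So it suffices to show that $\Delta(\cA)\cong S^j$.

Reflect coordinates so that $s_2=\dots=s_N=1$. By parity, $n(\sigma)\le j$ if and only if the sequence $\sigma_1,\dots,\sigma_N$ has at most $j$ sign changes. For a cell $\zeta\ne0$, the largest number of sign changes among adjacent domains equals the least degree of a polynomial with signs $\zeta$ at the points $1,\dots,N$. Indeed, both equal the number of zeros of $\zeta$ plus the number of pairs of consecutive nonzero entries $\zeta_a,\zeta_b$, $a<b$, with $\zeta_a\zeta_b=(-1)^{b-a}$. Thus $\cA$ is the poset of sign patterns of the nonzero polynomials of degree at most $j$. This is the classical face poset of the subdivision of $S^j\subset\R^{j+1}$ by the $N$ evaluation hyperplanes.
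\end{proof}

Take $N=4$ and all $s_i=1$. Then $\bar n=2-\frac12(m_1+m_3)(m_2+m_4)$. The signs of the vector field are the same for all $m\in(-1,1)^4$. Nevertheless, the index at the center is $S^1$ if $\bar n<2$, and $S^3$ if $\bar n>2$.

In the second case there is a periodic orbit away from the center. The set $\cA$ in the proof consists of the cells not adjacent to $\pm(1,-1,1,-1)$, and $\Delta(\cA)\cong S^2$. The cells of $\cA$ in which only one sign occurs form a forward invariant set $\cA'$, and $\Delta(\cA')$ is a pair of disjoint cones. So $M(\cA\setminus\cA')$ has index $S^1\vee S^2$. No cell of $\cA\setminus\cA'$ has $\zeta_4=\zeta_1=0$. If $\zeta_1$ were constant along a cycle in $\cA$, then $\zeta_2$, $\zeta_3$ and $\zeta_4$ would in turn be monotone, hence constant. Theorem~\ref{thm:periodic} therefore applies with $i=1$.

\section{Conclusion}

Theorem~\ref{thm:main} addresses several issues left open in \cite{GHKMO}. The dimension is arbitrary, and attracting and repelling walls are handled as loops of length one. No additional Morse set of unknown content is needed. The admissible perturbation $\epsilon_*$ away from the thresholds is explicit. Above all, each Morse set comes with its index, so the finite computation proves that dynamics exists.

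There are three limitations. First, the exponent $e(N)$ is far too large for practical use. We made no attempt to reduce it, and for $N=2$ the bound of \cite{GHKMO} is much better. Second, a Morse node with trivial index may or may not carry an invariant set, and the theorem does not describe the dynamics inside a Morse set beyond what its index forces. Third, the assumption that each threshold has one target is essential to the proof, because it reduces the dynamics near a cell to trees that feed into cycles. Theorem~\ref{thm:translate} does not depend on this assumption. It would apply to networks with shared thresholds once analogues of Propositions~\ref{prop:same} and~\ref{prop:change} are found.

\end{document}
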